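\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fr}{Fr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand{\be}{\mathcal{B}}
\newcommand{\ce}{\mathscr{K}}
\newcommand{\csep}{\ce_{\mathrm{sep}}}
\newcommand{\creg}{\ce_{\mathrm{reg}}}
\newcommand{\cec}{\ce_{\mathrm{ec}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathcal{O}}
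\newcommand{\vv}{\mathfrak{v}}

\begin{document}

\title[Local and partially commuting operators]{Existentially closed fields with local and partially commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gogolok proved that for certain ``nice'' fields with operators, existential closedness in separable or in regular extensions is an elementary property. We extend this theorem in two directions, both sharp. For free operators we remove the hypothesis on the Frobenius map, and we show that locality is the exact requirement. For local operators which commute along the edges of a graph we show, in every characteristic, that elementarity holds if and only if the graph is chordal. We also determine when such operators have a model companion. In particular, commuting operators coming from any local algebra over a perfect field have one.
\end{abstract}
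\maketitle

\section{Introduction}

This paper concerns fields with operators which are existentially closed in a prescribed class $\ce$ of extensions. We call them \emph{$\ce$-closed}. Several familiar notions arise in this way:
\begin{enumerate}
\item differentially closed fields, when all extensions are allowed;
\item separably differentially closed fields \cite{ILS}, for separable extensions;
\item pseudo existentially closed fields \cite{BK}, for regular extensions;
\item differentially large fields \cite{LST1,LST2}, for extensions in which a large base field is existentially closed as a pure field.
\end{enumerate}
In each case one asks whether the $\ce$-closed fields form an elementary class.

Gogolok \cite[Theorems 5.13 and 5.14]{G} gave a positive answer for operators governed by a ring scheme $\be$ and a compatibility condition $\varphi$, provided that the pair $(\be,\varphi)$ is \emph{nice}. Niceness is restrictive in two ways. In positive characteristic it requires the free part of the structure to satisfy $\fr(\ker\pi)=0$, which excludes non-iterative Hasse--Schmidt derivations of length at least $p$. It also excludes commuting derivations, for which the axioms of \cite{G} are in fact insufficient \cite[Section 6.5]{G}. Commuting operators are treated by Dobrowolski and Le\'on S\'anchez \cite{DLS}. Their results on restricted classes of extensions are in characteristic zero, and in characteristic $p$ their model companion again needs the Frobenius hypothesis, unless all the operators are iterative.

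We address both restrictions and prove the following.
\begin{enumerate}
\item Gogolok's axioms work for \emph{every} local $\be$, in every characteristic, for the classes (2)--(4) above. An action of a finite group scheme is allowed. For non-local $\be$ none of these classes is elementary, with the possible exception of (2) in characteristic zero, where it coincides with (1). See Theorem \ref{thm:free}.
\item Suppose that a graph $\Gamma$ specifies which coordinates of an operator coming from a local algebra commute. Then each of the classes (2)--(4) is elementary \emph{if and only if $\Gamma$ is chordal}. See Theorem \ref{thm:chordal}.
\item In the same setting, over a perfect base field, a model companion exists if and only if $\Gamma$ is chordal and, in characteristic $p$, the operators killing all $p$-th powers form a finitely generated left ideal. See Theorem \ref{thm:companion}.
\end{enumerate}

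Sections \ref{sec:prelim}--\ref{sec:gamma} contain the algebra. The elementarity theorems are proved in Section \ref{sec:elem}, and model companions are treated in Section \ref{sec:apl}. Remarks \ref{rem:free}, \ref{rem:chordal} and \ref{rem:companion} compare the results with the literature.

\section{\texorpdfstring{Preliminaries on local $\be$-operators}{Preliminaries on local B-operators}}\label{sec:prelim}

We fix a field $k$ with algebraic closure $\bar k$. Rings on which operators act are commutative $k$-algebras, and all languages have constants for $k$. A purely transcendental extension may have any transcendence degree.

A \textbf{differential basis} of a field extension $L/K$ is a set $T\subseteq L$ such that $(dt)_{t\in T}$ is a basis of $\Omega_{L/K}$.

\begin{fact}[{\cite[\S26]{Mat}}]\label{fact:basis}
A differential basis is the same as a transcendence basis in characteristic zero, and as a $p$-basis over $K$ in characteristic $p$. If $L/K$ is separable, then a differential basis $T$ is algebraically independent over $K$, and $L$ is formally \'etale over $K[T]$.
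\end{fact}

Following \cite{GK}, a \textbf{coordinate $k$-algebra scheme} is a ring scheme $\be$ over $k$ with additive group $\mathbb{G}_{\mathrm a}^e$, together with natural ring maps $\iota\colon R\to\be(R)$ and $\pi\colon\be(R)\to R$, where $\pi$ is the first coordinate and $\pi\iota=\id$. A \textbf{$\be$-operator} on $R$ is a $k$-algebra map $\partial\colon R\to\be(R)$ with $\pi\partial=\id$. The operators of Moosa and Scanlon \cite{MS} are the case $\be(R)=B\otimes_kR$ for a finite $k$-algebra $B$.

\begin{fact}[{\cite[Theorem 2.16, Corollary 2.21]{GK}}]\label{fact:GK}
The $\bar k$-algebra $\be(\bar k)$ has dimension $e$. For every perfect field $F\supseteq\bar k$, the natural map $\be(\bar k)\otimes_{\bar k}F\to\be(F)$ is an isomorphism.
\end{fact}

We call $\be$ \textbf{local} if $\be(\bar k)$ is a local ring.

\begin{lemma}\label{lem:local}
Let $\be$ be local. Then $(\ker\pi)^e=0$ in every $\be(R)$, and the following hold.
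\begin{enumerate}
\item An element $b\in\be(R)$ is a unit if $\pi(b)$ is. Hence operators extend uniquely to localizations.
\item Let $L/K$ be separable with differential basis $T$. A $k$-algebra map $K\to\be(L)$ lifting the inclusion extends uniquely to an operator on $L$ sending the elements of $T$ to prescribed lifts.
\item In characteristic $p$, if $q\geqslant e$ is a power of $p$, then $\partial(x^q)=\iota(x^q)$ for every operator $\partial$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product of $e$ elements of $\ker\pi=\mathbb A^{e-1}$ is a polynomial map which vanishes on $\bar k$-points, hence identically. This gives (1), and (2) follows using Fact \ref{fact:basis}. For (3), note that $\partial x-\iota x\in\ker\pi$.
\end{proof}

\section{\texorpdfstring{$(\be,\g)$}{(B,g)}-varieties}\label{sec:var}

Let $\g$ be a finite group scheme over $k$, possibly trivial, with Hopf algebra $\oo$.

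\begin{definition}
A \textbf{$(\be,\g)$-ring} is a ring $R$ with a $\be$-operator $\partial$ and an action $\rho\colon R\to R\otimes_k\oo$ of $\g$ such that $\be(\rho)\circ\partial=\partial_\oo\circ\rho$. Here $\partial_\oo$ is the operator on $R\otimes_k\oo$ which equals $\partial$ on $R$ and $\iota$ on $\oo$. The language has symbols for the coordinates of $\partial$ and $\rho$.

A \textbf{$(\be,\g)$-variety} over a $(\be,\g)$-field $K$ is given by a $(\be,\g)$-domain $A\supseteq K$ which is finitely generated as a $K$-algebra. A \textbf{sharp point} of it is a $K$-homomorphism $A\to K$ of $(\be,\g)$-rings.
\end{definition}

We use some standard properties of $\g$-actions (see \cite[\S\S4.2, 5.1, 8.3]{Mon}). Every finite subset of $R$ lies in a finite-dimensional $\rho$-stable $k$-subspace. If $R$ is a field, then $[R:R^\g]$ is finite. In general $R$ is integral over $R^\g$. So in a domain every nonzero element divides a nonzero invariant, and the action extends to the fraction field.

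The next result verifies the finiteness assumptions of \cite[Section 5]{G} for separable extensions, with no hypothesis on the Frobenius map.

\begin{prop}\label{prop:approx}
Let $\be$ be local, let $L/K$ be a separable extension of $(\be,\g)$-fields, and let $a$ be a finite tuple in $L$. There is a $(\be,\g)$-variety $(A,\partial',\rho)$ over $K$ with $K[a]\subseteq A\subseteq L$ and $\partial'a=\partial a$.
\end{prop}
\begin{proof}
Since $[L:L^\g]$ is finite, $L/K$ has a differential basis $T$ with only finitely many non-invariant elements. For finite $T_0\subseteq T$, let $L_{T_0}$ be the relative algebraic closure of $K(T_0)$ in $L$ if the characteristic is zero. Otherwise let $L_{T_0}=KL^q(T_0)$, with $q$ as in Lemma \ref{lem:local}. Then $L$ is the directed union of the fields $L_{T_0}$. By Lemma \ref{lem:local}, two operators on $L$ which agree on $K\cup T_0$ agree on $L_{T_0}$.

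Choose $T_0$ containing all non-invariant elements of $T$, and so large that $a\subseteq L_{T_0}$ and $\rho(t)\in L_{T_0}\otimes\oo$ for each non-invariant $t\in T$. Let $\partial'$ be the operator on $L$ which equals $\partial$ on $K\cup T_0$ and $\iota$ on $T\setminus T_0$. Then $\partial'=\partial$ on $L_{T_0}$. The ring maps $\be(\rho)\circ\partial'$ and $\partial'_\oo\circ\rho$ agree on $K$, on $T_0$, on $T\setminus T_0$, and modulo the nilpotent ideal $\ker\pi$. By Fact \ref{fact:basis} they are equal. So $(L,\partial',\rho)$ is a $(\be,\g)$-field.

We next find a subfield $M\supseteq K(a)$, finitely generated over $K$ and stable under $\partial'$ and $\rho$. In characteristic $p$, choose a finite set $T_1$ with $T_0\subseteq T_1\subseteq T$ and a finite-dimensional $\rho$-stable subspace $W$ such that
\[
M=K\bigl(T_1,\{w^q:w\in W\}\bigr)
\]
contains $a$ and the coordinates of $\partial T_0$ and $\rho T_0$. Stability is checked on these generators, using Lemma \ref{lem:local}(3). In characteristic zero, take a finite-dimensional $\rho$-stable $W$ containing $a$ and the coordinates of $\partial T_0$. Choose a finite $T_1\supseteq T_0$ with $W\subseteq L_{T_1}$, and put $M=K(T_1,W)$. This field is $\rho$-stable, and $\partial'$ maps $K(T_1)$ into $\be(M)$. As $M/K(T_1)$ is \'etale, $\partial'$ maps $M$ into $\be(M)$.

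Finally, let $W'$ be a finite-dimensional $\rho$-stable subspace generating $M$ over $K$. The coordinates of $\partial'W'$ have a common denominator $h\in K[W']$, which we may take invariant. By Lemma \ref{lem:local}(1), the ring $A=K[W',1/h]$ is stable under $\partial'$ and $\rho$. Taking $W'$ to contain $a$ finishes the proof.
\end{proof}

\section{Partially commuting operators}\label{sec:gamma}

\subsection{Definitions and examples}

Let $B$ be a finite local $k$-algebra with maximal ideal $\mathfrak m$ and residue field $k$. Put $\epsilon_0=1$, fix a basis $\epsilon_1,\dots,\epsilon_m$ of $\mathfrak m$, and write $\epsilon_\mu\epsilon_\nu=\sum_j\alpha_j^{\mu\nu}\epsilon_j$. We assume that for $\mu,\nu\geqslant1$ we have $\alpha_j^{\mu\nu}=0$ unless $j>\max(\mu,\nu)$. Any basis adapted to the powers of $\mathfrak m$ has this property. An operator $R\to B\otimes_kR$ is then a tuple of $k$-linear maps $\partial_0=\id,\partial_1,\dots,\partial_m$ with
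\begin{equation}\label{eq:leibniz}
\partial_j(xy)=\sum_{\mu,\nu\geqslant0}\alpha_j^{\mu\nu}\,\partial_\mu(x)\,\partial_\nu(y).
\end{equation}
Let $\preceq$ be the partial order on $\{1,\dots,m\}$ generated by putting $\mu\prec j$ when $\alpha_j^{\mu\nu}\neq0$ for some $\nu\geqslant1$. A subset is \textbf{closed} if it is downward closed for $\preceq$.

\begin{definition}
A simple graph $\Gamma$ on $\{1,\dots,m\}$, with adjacency $\sim$, is \textbf{admissible} if $\mu\preceq i\sim j$ implies $\mu=j$ or $\mu\sim j$. A \textbf{$\Gamma$-ring} is a ring with an operator as above such that $\partial_i\partial_j=\partial_j\partial_i$ whenever $i\sim j$. We suppress $B$ from the notation and write $\mathcal L_\Gamma$ for the language.
\end{definition}

\begin{example}
If $\mathfrak m^2=0$, the $\partial_i$ are derivations and every graph is admissible. For any $B$, the edgeless graph and the complete graph are admissible. Several local operators, some pairs of which commute, are described by an admissible graph for the fibre product of their algebras. This last situation is suggested in \cite[Section 4.1]{G}.
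\end{example}

From now on $\Gamma$ is admissible. If $S$ is closed, the $\epsilon_j$ with $j\notin S\cup\{0\}$ span an ideal. The quotient algebra and the induced graph define the notion of an \textbf{$S$-ring}.

\begin{remark}\label{rem:comm}
Let $i\sim j$. If $\mu\preceq i$ and $\nu\preceq j$, then $\mu=\nu$ or $\mu\sim\nu$, by admissibility. Suppose that $[\partial_\mu,\partial_\nu]$ vanishes on a subring $E$ for all such pairs $(\mu,\nu)\neq(i,j)$. Applying \eqref{eq:leibniz} twice shows that $[\partial_i,\partial_j]$ is a derivation on $E$.

By induction, the commutation relations can therefore be checked on generators, and they pass to fraction fields and to separable algebraic extensions. In particular they form an iterativity condition in the sense of \cite{G}.
\end{remark}

Let
\[
H=k\langle\partial_1,\dots,\partial_m\rangle/(\partial_i\partial_j-\partial_j\partial_i: i\sim j),\qquad
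\Delta\partial_j=\sum_{\mu,\nu}\alpha_j^{\mu\nu}\partial_\mu\otimes\partial_\nu .
\]
By admissibility, $\Delta\partial_i$ and $\Delta\partial_j$ commute when $i\sim j$. So $H$ is a cocommutative bialgebra, and $\Gamma$-rings are the commutative $H$-module algebras. The bialgebra $H_S$ of a closed set $S$ embeds in $H$, since killing the other generators is an algebra retraction.

For every $H$-module $M$, the algebra $\Sym_kM$ is a $\Gamma$-domain. Hence \emph{every $H$-module embeds in a $\Gamma$-field}. For a $\Gamma$-field $K$ and a set $X$, we write $K[HX]$ for the $\Gamma$-ring $K\otimes_k\Sym_k(\bigoplus_{x\in X}Hx)$.

Give $\partial_j$ the weight $2^j$ for $j\geqslant1$, and let $H_{\leqslant n}$ be the span of the words of weight at most $n$. Then $H_{\leqslant0}=k$ and $\Delta H_{\leqslant n}\subseteq\sum_rH_{\leqslant r}\otimes H_{\leqslant n-r}$. Using the counit we get
\begin{equation}\label{eq:filtration}
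\Delta h-h\otimes1\in H_{<n}\otimes H\qquad(h\in H_{\leqslant n}).
\end{equation}

\subsection{Extending operators}\label{sub:ext}

We use the theorem of Milnor and Moore \cite[Theorem 4.4]{MM} that a connected graded bialgebra over a field is a free right module, on a homogeneous basis, over any graded sub-bialgebra.

\begin{lemma}\label{lem:induce}
Let $H'\subseteq H$ be a sub-bialgebra, $K$ a $\Gamma$-field, and $A=K[X]/(G)$ an $H'$-module algebra extending $K$. Let $J$ be the kernel of the natural $H'$-linear map $K[H'X]\to A$. Assume that $Hg\subseteq J$ in $K[HX]$ for every $g\in G$. Then some polynomial ring over $A$ has a $\Gamma$-ring structure which extends that of $K$ and the action of $H'$ on $A$.
\end{lemma}
\begin{proof}
Give $H'$ the induced filtration. Then $\gr H$ is free over $\gr H'$. Lifting homogeneous bases, we obtain a set $\mathcal W\subseteq H$ and a $k$-basis $\mathcal U$ of $H'$, both containing $1$, such that the products $wu$ with $|w|+|u|\leqslant n$ form a basis of $H_{\leqslant n}$. Here $|\cdot|$ is the filtration degree. So $K[HX]$ is the polynomial ring in the variables $wux$.

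For $u\neq1$ and $x\in X$, choose $f_{u,x}\in K[X]$ with $y_{u,x}:=ux-f_{u,x}\in J$. The ideal $J$ is generated by $G$ and the $y_{u,x}$. We have $wy_{u,x}=wux-w(f_{u,x})$, and $w(f_{u,x})$ involves only variables $w'u'x'$ with $|w'|+|u'|\leqslant|w|$. Thus the elements $wx$ and $wy_{u,x}$ form another system of variables for $K[HX]$. Let $\mathfrak a$ be the ideal generated by $G$ and all $wy_{u,x}$. Then $J\subseteq\mathfrak a$, and $K[HX]/\mathfrak a$ is the polynomial ring over $A$ in the $wx$ with $w\neq1$.

It remains to see that $\mathfrak a$ is $H$-stable. We show $H_{\leqslant n}J\subseteq\mathfrak a$ by induction on $n$. Since $H'J\subseteq J$, it suffices to consider $w(f\gamma)$, where $|w|\leqslant n$, $f\in K[H'X]$, and $\gamma$ is one of the generators of $J$ above. By \eqref{eq:filtration} and induction, $w(f\gamma)\equiv f\,w(\gamma)$ modulo $\mathfrak a$. Also $w(\gamma)\in\mathfrak a$: by definition if $\gamma=y_{u,x}$, and by hypothesis if $\gamma\in G$. So $\mathfrak a$ is generated by the $H$-stable set $HJ$.
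\end{proof}

For the rest of this subsection, let $j$ be a $\preceq$-maximal vertex, $\delta=\partial_j$, and $\Gamma^-=\Gamma\setminus\{j\}$. The set $S$ of neighbours of $j$ is closed, by admissibility and maximality.

Let $F$ be a $\Gamma^-$-field and $E\subseteq F$ a $k$-subalgebra. A \textbf{$\delta$-map} from $E$ to an $F$-algebra $R$ is a $k$-linear map satisfying
\[
\delta(xy)=x\,\delta y+y\,\delta x+\kappa(x,y),\qquad
\kappa(x,y):=\sum_{\mu,\nu\geqslant1}\alpha_j^{\mu\nu}\partial_\mu(x)\partial_\nu(y)\in F.
\]
Equivalently, it is a lift of the given ring map $E\to(B/k\epsilon_j)\otimes R$ to $B\otimes R$. The sum of a $\delta$-map and a $k$-derivation is a $\delta$-map. If $F/E$ is a separable field extension, every $\delta$-map $E\to F$ extends to $F$ by Fact \ref{fact:basis}.

\begin{prop}\label{prop:extend}
Let $F$ be a $\Gamma^-$-field and $E$ an $S$-subring of $F$. Let $\delta_0\colon F\to F$ be a $\delta$-map which commutes on $E$ with all $\partial_s$, $s\in S$. Let $T\subseteq F$ be such that $(dt)_{t\in T}$ is a basis of $\Omega_{F/E}$.
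\begin{enumerate}
\item The polynomial ring $P=F[X_t:t\in T]$ has an $S$-ring structure extending that of $F$, and there is a $\delta$-map $\tilde\delta\colon F\to P$ which extends $\delta_0|_E$, commutes with all $\partial_s$, $s\in S$, and sends $t$ to $X_t$. Each $\tilde\delta f$ has degree at most one, with linear part $df$ under the identification $X_t=dt$.
\item There is a $\Gamma$-field $N$ extending the $\Gamma^-$-field $F$, with $\delta|_E=\delta_0|_E$, such that $N=F(Y)$ for a set $Y$ algebraically independent over $F$. The elements $\delta^nt$, for $n\geqslant1$ and $t\in T$, are distinct members of $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\tilde\delta$ be the sum of $\delta_0$ and the $E$-derivation $F\to P$ with $t\mapsto X_t-\delta_0t$. Extend the operator $(\partial_s)_{s\in S}$ to $P$ by $\partial_sX_t=\tilde\delta(\partial_st)$. By induction on $s$ and the computation in Remark \ref{rem:comm}, $\partial_s\tilde\delta-\tilde\delta\partial_s$ is a derivation $F\to P$. It vanishes on $E\cup T$, so it is zero. For adjacent $s,s'\in S$ we get $[\partial_s,\partial_{s'}]X_t=\tilde\delta[\partial_s,\partial_{s'}]t=0$. Hence $P$ is an $S$-ring.

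(2) Apply Lemma \ref{lem:induce} to $\Gamma^-$, $H'=H_S$ and $A=P$, with $G$ empty, and pass to fractions. This gives a purely transcendental $\Gamma^-$-extension $F_1=F(T_1)$, where the set of variables $T_1$ contains all $X_t$. The $\delta$-map $\tilde\delta\colon F\to F_1$ commutes with $S$ and extends to $F_1$. So the hypotheses hold for $(F,F_1,T_1)$ in place of $(E,F,T)$. Repeat, and let $N=\bigcup_nF_n$ and $Y=\bigcup_{n\geqslant1}T_n$.
\end{proof}

\begin{remark}\label{rem:witness}
Let $K$ be a $\Gamma$-field and $F/K$ a separable $\Gamma^-$-extension. Then Proposition \ref{prop:extend}(1) applies with $E=K$. Let $\Lambda_{F/K}\subseteq P$ be the space of polynomials of degree at most one. It is spanned by $1$ and the $\tilde\delta f$, so it is $S$-stable, and $\Lambda_{F/K}/F=\Omega_{F/K}$.

As an $F$-vector space, $\Lambda_{F/K}$ is presented by these generators and the relations
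\[
\tilde\delta(f+g)=\tilde\delta f+\tilde\delta g,\qquad
\tilde\delta(fg)=f\tilde\delta g+g\tilde\delta f+\kappa(f,g),\qquad
\tilde\delta c=\delta c\quad(c\in K).
\]
Indeed, the space so presented maps to $\Lambda_{F/K}$, the image of $1$ is nonzero, and modulo $1$ we have the usual presentation of $\Omega_{F/K}$.

Any equality $\sum\lambda_i\tilde\delta f_i=\lambda_0$ is a linear combination of finitely many defining relations. It therefore has an \textbf{existential witness}: a true existential $\mathcal L_{\Gamma^-}$-formula in the $\lambda_i$, the $f_i$ and $(c,\delta c)$, for a finite tuple $c$ in $K$, which forces the corresponding equality in any other such extension. Likewise, an equality $\sum\lambda_i\,df_i=0$ in a module of differentials has a witness in the language of rings, with parameters from the base field.
\end{remark}

\subsection{Staircases}\label{sub:stairs}

Let $C$ be a closed clique, possibly empty, and let $\Theta_C$ be the free commutative monoid on the $\partial_s$, $s\in C$. A \textbf{$C$-module} over a $C$-field $L$ is an $L$-vector space with commuting $k$-linear maps $\partial_s$ satisfying \eqref{eq:leibniz} for scalars $x$ and vectors $y$. If $L/K$ is an extension of $C$-fields, then $\Omega_{L/K}$ is a $C$-module with $\partial_s\,df=d\,\partial_sf$. This is because $\Omega_{L/K}=\mathfrak i/\mathfrak i^2$, where $\mathfrak i$ is the kernel of the map of $C$-rings $L\otimes_KL\to L$.

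Let $U=\Theta_C\times\{1,\dots,n\}$. For $u=(\theta,l)$ and an $n$-tuple $v$, write $uv=\theta v_l$. The $C$-module $D=L\otimes_kH_C^{\,n}$ has $L$-basis $U$. An $n$-tuple $v$ in a $C$-module defines a morphism from $D$ by $u\mapsto uv$. We denote its image by $\langle v\rangle_C$ and call the elements of its kernel \textbf{relations} of $v$.

\begin{definition}
A \textbf{ranking} is a well-ordering of $U$ which is preserved by each $\partial_s$ and satisfies $\partial_\mu u<\partial_su$ whenever $\mu=0$ or $\mu\prec s$. The \textbf{staircase} of $v$ is the set of $u\in U$ such that $uv$ is not in the span of the $u'v$ with $u'<u$.
\end{definition}

For example, one may order $\Theta_C$ lexicographically, with $\partial_s$ more significant than $\partial_\mu$ whenever $\mu\prec s$, and break ties by $l$.

The \textbf{leader} of a nonzero $g\in D$ is the largest $u$ occurring in it, and $g$ is \textbf{monic} if the leader has coefficient $1$. By \eqref{eq:leibniz}, if $g$ is monic with leader $u$, then $\theta g$ is monic with leader $\theta u$. So the complement of the staircase $I$ of $v$ is $\Theta_C$-stable. By Dickson's lemma it is generated by the leaders of finitely many monic relations, which we call a \textbf{Gr\"obner basis}. Induction along the ranking gives the following.
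\begin{equation}\label{eq:span}
\parbox{0.84\textwidth}{If a tuple $v^*$ in any $C$-module satisfies monic relations whose leaders generate $U\setminus I$, then the $uv^*$ with $u\in I$ span $\langle v^*\rangle_C$.}
\end{equation}

\begin{remark}\label{rem:initial}
Let $C_0\subseteq C$ be closed and $n_0\leqslant n$. A ranking of $U_0=\Theta_{C_0}\times\{1,\dots,n_0\}$ extends to a ranking of $U$ in which $U_0$ is an initial segment. To see this, place the pairs with $l>n_0$ last, in any ranking. Write the others as $\theta u_0$, with $\theta$ a monomial in $C\setminus C_0$ and $u_0\in U_0$, and compare first $\theta$ lexicographically and then $u_0$. The staircase in $U$ then determines the one in $U_0$.
\end{remark}

The next lemma is Buchberger's criterion in our setting. It will be important that the auxiliary tuple $b$ does not enlarge the module $\langle da\rangle_C$.

\begin{lemma}\label{lem:ranking}
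Let $L/K$ be an extension of $C$-fields and $a\in L^n$. Let $I$ and $I'$ be the staircases of $da$ for rankings $<$ and $<'$. There are a finite tuple $b\supseteq a$ in $L$ with $db\subseteq\langle da\rangle_C$, a finite tuple $c$ in $K$, and an existential ring formula $\chi$ true of $(b,(\partial_sb)_{s\in C},c)$, with the following property.

Let $L^*/K^*$ be an extension of $C$-fields in which $\chi(b^*,(\partial_sb^*)_s,c^*)$ holds, with $c^*$ in $K^*$. If the $d(ua^*)$, $u\in I$, are linearly independent, then $da^*$ has staircase $I'$ for $<'$.
\end{lemma}
\begin{proof}
The set $L_0=\{f\in L:df\in\langle da\rangle_C\}$ is a $C$-subfield. Extend $T_0=\{ua:u\in I\}$ to a differential basis $T$ of $L/K$. The dual derivations $\partial/\partial t$ commute, and $L_0$ is the common kernel of those with $t\notin T_0$. So they all preserve $L_0$. Hence each $d(ua)$ is an $L_0$-linear combination of $dT_0$, and the space of relations of $da$ is defined over $L_0$.

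Choose Gr\"obner bases over $L_0$: $G$ for $<$, and $g_1,\dots,g_r$ for $<'$, the latter with leaders $u_1,\dots,u_r$. Let $Q$ be the span of all $\theta g_i$, and $Q_u$ the span of those with $\theta u_i<'u$. The following hold.
\begin{enumerate}
\item Each $g_i$ is a relation of $da$.
\item $G\subseteq Q$.
\item If $u=\theta u_i=\theta'u_{i'}$ is the least common multiple of $u_i$ and $u_{i'}$, then $\theta g_i-\theta'g_{i'}\in Q_u$.
\end{enumerate}
Here (2) and (3) follow by repeatedly cancelling leaders, which uses only coefficients from $L_0$. So they are expressed by polynomial identities among finitely many derivatives of elements of $L_0$. Statement (1) has a witness in the language of rings, by Remark \ref{rem:witness}. Let $b$ list $a$, all the coefficients involved, and their derivatives up to a sufficiently high order. Let $\chi$ consist of these identities and witnesses, together with the equations saying which entries of $b$ are derivatives of which.

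Now work over $L^*$, where (1)--(3) hold for the corresponding elements of $D$. By \eqref{eq:leibniz}, $Q$ is a submodule and $\partial_sQ_u\subseteq Q_{\partial_su}$. Hence (3) holds for all common multiples. By induction along $<'$, the space $Q$ is spanned by a family containing exactly one monic element with leader $u$ for each $u\notin I'$. So the set of $<'$-leaders of $Q$ is $U\setminus I'$. By (1), $Q$ consists of relations of $da^*$. By (2) and \eqref{eq:span}, $D/Q$ is spanned by $I$. The independence assumption now shows that $Q$ is the space of all relations of $da^*$.
\end{proof}

\section{\texorpdfstring{Elementarity of $\ce$-closedness}{Elementarity of K-closedness}}\label{sec:elem}

\begin{fact}[\cite{vdDS}]\label{fact:bounds}
For polynomials of bounded degree in a fixed number of variables, the statements ``$g\in(f_1,\dots,f_r)$'' and ``$(f_1,\dots,f_r)$ is prime'' are expressed by ring formulas in the coefficients, uniformly in the field.
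\end{fact}

\begin{definition}
Let $\mathcal F$ be an elementary class of pure fields. Let $\ce$ be an isomorphism-closed class of separable field extensions $L/K$ with $K\in\mathcal F$. We call $\ce$ \textbf{geometric} if the following hold.
\begin{itemize}
\item[(G1)] If $L/K\in\ce$ and $K\subseteq M\subseteq L$, then $M/K\in\ce$.
\item[(G2)] If $M/K\in\ce$ and $N/M$ is purely transcendental, then $N/K\in\ce$.
\item[(G3)] The statement ``$(f_1,\dots,f_r)$ is prime, and its function field over $K$ is in $\ce$'' is definable as in Fact \ref{fact:bounds}, uniformly for $K\in\mathcal F$.
\end{itemize}
A field with operators $K$ is \textbf{$\ce$-closed} if $K\in\mathcal F$ and $K$ is existentially closed in every extension with operators whose underlying field extension is in $\ce$.
\end{definition}

\begin{example}
The classes $\csep$ and $\creg$ of all separable and all regular extensions are geometric. For (G3) see \cite[Example 5.2]{G}.

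Let $\mathcal F$ be the elementary class of large fields, that is, of fields $K$ which are existentially closed in $K((s))$ \cite{Pop}. Let $\cec$ consist of the extensions $L/K$ with $K$ large and existentially closed in $L$. This class is geometric too. Indeed, an infinite field is existentially closed in its purely transcendental extensions, and a large field is existentially closed in the function field of a variety exactly when the variety has a smooth rational point. Being $\cec$-closed is the notion of largeness in \cite[Section 6.4]{G}.
\end{example}

\subsection{Free operators}\mbox{}

\medskip
\textbf{Axioms for $\ce$-closed $(\be,\g)$-fields}
\begin{quote}
$K$ is a $(\be,\g)$-field in $\mathcal F$, and every $(\be,\g)$-variety $A$ over $K$ with $\Frac(A)/K\in\ce$ has a sharp point.
\end{quote}

These are the axioms of \cite{G}. They form a first-order scheme by (G3) and Fact \ref{fact:bounds}. Indeed, a $(\be,\g)$-structure on $K[y]/(f)$ is given by polynomials representing $\partial y$ and $\rho y$, subject to finitely many ideal memberships.

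\begin{theorem}\label{thm:free}
Let $\be$ be any coordinate $k$-algebra scheme and $\g$ any finite group scheme over $k$.
\begin{enumerate}
\item If $\be$ is local, then for every geometric $\ce$ the axioms above axiomatize the $\ce$-closed $(\be,\g)$-fields.
\item If $\be$ is not local, then the $\ce$-closed $(\be,\g)$-fields do not form an elementary class for $\ce=\creg$, for $\ce=\cec$, or, in positive characteristic, for $\ce=\csep$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A sharp point of $A$ is a solution of a finite system of equations which is solvable in $\Frac(A)$. So $\ce$-closed fields satisfy the axioms. Conversely, let $K$ satisfy them and let $L/K$ be an extension in $\ce$. After adding variables, it suffices to solve in $K$ a system of polynomial equations in $x,\partial x,\rho x$ which has a solution $a$ in $L$. Take $A$ from Proposition \ref{prop:approx}. Then $a$ solves the system in $A$. By (G1), $A$ has a sharp point, and this maps $a$ to a solution in $K$.

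(2) Let $\chi_0=\pi,\chi_1,\dots,\chi_r$ be the $\bar k$-algebra maps $\be(\bar k)\to\bar k$, so that $r\geqslant1$. Let $\eta$ be the idempotent with $\chi_1(\eta)=1$ and $\chi_i(\eta)=0$ for $i\neq1$. By Fact \ref{fact:GK}, the $\chi_i$ extend naturally to maps $\be(F)\to F^{\mathrm{alg}}$ for fields $F\supseteq\bar k$. An element $b\in\be(F)$ with all $\chi_i(b)\neq0$ is a unit of $\be(F^{\mathrm{alg}})$ and is algebraic over $F$, so it is a unit of $\be(F)$.

We consider $(\be,\g)$-fields $F$ extending $\bar k$ with its trivial structure. Each has an embedding $\sigma=\chi_1\partial\colon F\to F^{\mathrm{alg}}$. The equation $\sigma x=y$ is quantifier-free over $\bar k$, since it says that $(\eta(\partial x-\iota y))^e=0$.

Let $q_n=p^n$ in characteristic $p$, and $q_n=2^n$ in characteristic zero. Give $\bar k(t)$ the trivial $\g$-action and the operator
\[
\partial t=(1-\eta)\,\iota(t)+\eta\,\iota(t^{q_n}).
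\]
This extends from $\bar k[t]$ to $\bar k(t)$ by the unit criterion. Regular extensions are transitive and closed under unions of chains. So the usual chain construction gives a $\creg$-closed regular extension $K_n$ of this field. The structure of $K_n$ extends to $K_n((s))$, with $s$ constant and invariant, by passing to the limit over the rings $K_n[s]/(s^i)$. That extension is regular, so $K_n$ is large, and hence also $\cec$-closed. In the case of $\csep$, take instead a $\csep$-closed separable extension $K_n$.

In all cases $X^{q_n}-t$ is irreducible over $K_n$. Applying $\sigma$, we see that $t$ has degree $q_n$ over $\sigma(K_n)$. So in a nonprincipal ultraproduct $K$ of the $K_n$, the element $t$ is transcendental over $\sigma(K)$. In particular $\sigma x=t$ has no solution in $K$.

On the other hand, extend the structure of $K$ to $K[x]$ by making $x$ invariant and putting $\partial x=(1-\eta)\iota(x)+\eta\,\iota(t)$. For $0\neq f\in K[x]$ we have $\chi_1\partial f=f^\sigma(t)\neq0$, and $\chi_i\partial f=f^{\chi_i\partial}(x)\neq0$ for $i\neq1$. So the structure extends to $K(x)$, where $\sigma x=t$. Thus $K$ is not $\ce$-closed.
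\end{proof}

\begin{remark}\label{rem:free}
For nice pairs, part (1) for our three classes is due to Gogolok \cite{G}, and the deduction from Proposition \ref{prop:approx} is his argument. We use finite group schemes in place of his comonads. This covers all the examples in \cite[Remark 6.2]{G}. The new point is that $\fr(\ker\pi)=0$ is not needed. For the class of all extensions that hypothesis cannot be dropped \cite{BHKK}.

Two earlier results are related to part (2). Mohamed \cite{Moh} shows that over a finitely generated field of characteristic zero there is no uniform companion for non-local algebras. Beyarslan and Kowalski \cite{BK} show that $\creg$-closed fields with an automorphism in characteristic zero do not form an elementary class. Our argument uses non-surjective endomorphisms and does not recover their theorem.
\end{remark}

\subsection{Partially commuting operators}

A graph is \textbf{chordal} if it has no induced cycle of length at least four. A vertex is \textbf{simplicial} if its neighbours form a clique. Every nonempty finite chordal graph has a simplicial vertex \cite{Dir}.

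\begin{lemma}\label{lem:simplicial}
A nonempty admissible chordal graph has a simplicial vertex which is $\preceq$-maximal.
\end{lemma}
\begin{proof}
Let $i$ be simplicial and let $j\succeq i$ be maximal. By admissibility, every neighbour of $j$ is $i$ or a neighbour of $i$. These vertices form a clique.
\end{proof}

We shall eliminate the operators one at a time. To make the induction work, we keep track of staircases as well as equations.

\begin{definition}
A \textbf{$\Gamma$-condition} is an expression $\Phi(z)=\exists x\,(\phi(x,z)\wedge\Sigma)$, where $\phi$ is an existential $\mathcal L_\Gamma$-formula and $\Sigma$ is a finite list of \textbf{clauses}. A clause prescribes the staircase of $dx'$ for a subtuple $x'$ of $x$, a closed clique and a ranking. For an extension $L/K$ of $\Gamma$-fields and $c$ in $K$, we write $L/K\models\Phi(c)$ if there is such an $x$ in $L$, the differentials being taken in $\Omega_{L/K}$.
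\end{definition}

\begin{prop}\label{prop:eliminate}
Let $j$ be a simplicial $\preceq$-maximal vertex, and let $\delta$, $S$, $\Gamma^-$ be as in Subsection \ref{sub:ext}. Let $L/K$ be a separable extension of $\Gamma$-fields with $L/K\models\Phi(c)$. After lengthening the tuple $c$ within $K$, there is a $\Gamma^-$-condition $\Psi$ such that $L/K\models\Psi(c,\delta c)$ and the following holds.

Let $K^*$ be a $\Gamma$-field and $F/K^*$ a separable $\Gamma^-$-extension with $F/K^*\models\Psi(c^*,\delta c^*)$. Then there is a $\Gamma$-extension $N/K^*$, with $N$ purely transcendental over $F$, such that $N/K^*\models\Phi(c^*)$.
\end{prop}
\begin{proof}
We may strengthen $\Phi$, as long as it remains true in $L/K$. We lengthen $c$ whenever new parameters are needed.

\emph{Step 1: simplifying $\Phi$.} By adding variables, we may assume that $\phi$ is a quantifier-free $\mathcal L_{\Gamma^-}$-formula in $x,\delta x,z$. Let $a$ be a witness for $x$ in $L$. Call a clause \emph{new} if its clique contains $j$, and \emph{old} otherwise.

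Suppose that there is a new clause. Its clique is closed, so every $\mu\prec j$ lies in $S$. Hence $C=S\cup\{j\}$ is a closed clique, and it contains the cliques of all new clauses. By Remark \ref{rem:initial}, we may assume that every new clause concerns $C$ and the whole tuple $a$. Fix a ranking $<$ for $C$ which first compares the exponents of $\delta$. One exists because $j$ is maximal. Let $I$ be the staircase of $da$ for $<$.

Apply Lemma \ref{lem:ranking} to $<$ and the ranking of each new clause, and concatenate the resulting tuples. We obtain $b\supseteq a$ with $db\subseteq\langle da\rangle_C$, and an existential $\mathcal L_{\Gamma^-}$-formula $\psi$ true of $(b,\delta b,c)$. The condition $\Phi(c^*)$ holds in any $\Gamma$-extension containing a tuple $b^*\supseteq a^*$ such that:
\begin{itemize}
\item[(a)] $\psi(b^*,\delta b^*,c^*)$ holds, and $a^*$ satisfies the old clauses;
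\item[(b)] the $d(ua^*)$, $u\in I$, are linearly independent.
\end{itemize}
Put $a_i=\delta^ia$ and choose $r$ with $db\subseteq\langle da_0,\dots,da_r\rangle_S$. If there is no new clause, take $b=a$, $\psi=\phi$ and $r=0$, and omit (b) and everything concerning $I$ below.

\emph{Step 2: the condition $\Psi$.} Let $v=(b,a_1,\dots,a_r)$ and $w=\delta v$. Consider the tuple $\omega=\tilde\delta v-w$ in the $S$-module $\Lambda_{L/K}$ of Remark \ref{rem:witness}. There is an $L$-linear form on $\Lambda_{L/K}$ with $1\mapsto1$ and $\tilde\delta f\mapsto\delta f$. Its kernel maps isomorphically onto $\Omega_{L/K}$ and contains $\theta\omega=\tilde\delta(\theta v)-\theta w$ for all $\theta\in\Theta_S$. Thus $\omega$ and $dv$ have the same relations. Fix a ranking for $S$ and $v$, and let $I_v$ be their common staircase.

Let $\Psi$ assert that there are tuples $v^*,w^*$ satisfying all the equalities between entries that $v,w$ satisfy, and satisfying (i)--(iii) below. We write $b^*$, $(\delta b)^*$ and $a_i^*$ for the corresponding subtuples.
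\begin{itemize}
\item[(i)] $\psi(b^*,(\delta b)^*,c^*)$ holds, and $a_0^*$ satisfies the old clauses.
\item[(ii)] The $S$-staircase of $dv^*$ is $I_v$. Moreover, the existential witnesses for a Gr\"obner basis of $\omega$ hold for $v^*,w^*$ and some coefficients.
\item[(iii)] For the ranking induced by $<$, the $S$-staircase of $(da_0^*,\dots,da_{r+1}^*)$ is the part of $I$ where the exponent of $\delta$ is at most $r+1$. Moreover, the existential witnesses for $db\subseteq\langle da_0,\dots,da_r\rangle_S$ hold for the starred tuples and some coefficients.
\end{itemize}
This is a $\Gamma^-$-condition, and $L/K\models\Psi(c,\delta c)$.

\emph{Step 3: defining $\delta$.} Let $v^*,w^*$ witness $\Psi$ in $F/K^*$, and put $\omega^*=\tilde\delta v^*-w^*$ in $\Lambda_{F/K^*}$. By (ii) and \eqref{eq:span}, the module $\langle\omega^*\rangle_S$ is spanned by the $u\omega^*$ with $u\in I_v$. Their images in $\Omega_{F/K^*}$ are independent, so $1\notin\langle\omega^*\rangle_S$. Choose a linear form $\ell\colon\Lambda_{F/K^*}\to F$ which kills $\langle\omega^*\rangle_S$ and has $\ell(1)=1$.

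Then $\delta_0=\ell\circ\tilde\delta$ is a $\delta$-map on $F$. It extends $\delta$ on $K^*$, and $\delta_0(\theta v^*)=\theta w^*$ for all $\theta\in\Theta_S$. By Remark \ref{rem:comm}, it commutes with $S$ on the ring $E=K^*[\Theta_Sv^*]$.

\emph{Step 4: the field $N$.} By (iii),
\[
\Omega_{F/E}=\Omega_{F/K^*}\big/\langle da_0^*,\dots,da_r^*\rangle_S ,
\]
and the elements $\theta a^*_{r+1,l}$ with $\theta\in\Theta_S$ and $(\delta^{r+1}\theta,l)\in I$ have independent differentials in this quotient. Extend them to a set $T$ as in Proposition \ref{prop:extend}, and let $N=F(Y)$ be given by part (2) of that proposition. In $N$ we have $\delta v^*=w^*$, and
\[
\Omega_{N/K^*}=(N\otimes_F\Omega_{F/K^*})\oplus\bigoplus_{y\in Y}N\,dy.
\]
So the old clauses persist, and (a) holds with $a^*=a_0^*$.

For (b), the $u\in I$ with $\delta$-exponent at most $r+1$ give independent elements of the first summand, by (iii). Every other $u\in I$ has the form $\delta^nu'$, with $n\geqslant1$ and $u'\in I$ of exponent $r+1$. The corresponding elements $ua^*$ are distinct members of $Y$. This proves (b).
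\end{proof}

\begin{prop}\label{prop:positive}
If $\Gamma$ is chordal and $\ce$ is geometric, then the $\ce$-closed $\Gamma$-fields form an elementary class.
\end{prop}
\begin{proof}
Let $K$ be a model of the common theory of all $\ce$-closed $\Gamma$-fields. Suppose that a quantifier-free formula $\phi(x,c)$ over $K$ has a solution in a $\Gamma$-extension $L/K$ belonging to $\ce$. We must solve it in $K$.

Apply Lemma \ref{lem:simplicial} and Proposition \ref{prop:eliminate} $m$ times, starting from $\exists x\,\phi$. After lengthening $c$, we obtain a condition $\Psi$ without operators and a tuple of $\mathcal L_\Gamma$-terms $\tau$ such that $L/K\models\Psi(\tau(c))$ and:
\begin{equation}\label{eq:transfer}
\parbox{0.84\textwidth}{If $K^*$ is a $\Gamma$-field and $F/K^*$ is a separable extension of pure fields satisfying $\Psi(\tau(c^*))$, then $\phi(x,c^*)$ has a solution in a $\Gamma$-extension of $K^*$ which is purely transcendental over $F$.}
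\end{equation}
Only the empty clique occurs in $\Psi$, and linear dependences of differentials have existential witnesses. So we may assume that $\Psi$ asks for a tuple $y$ which satisfies a quantifier-free ring formula and for which certain subtuples of $dy$ are linearly independent.

Let $b$ be such a tuple in $L$. Independence in $\Omega_{L/K}$ implies independence in $\Omega_{K(b)/K}$. So $b$ is also a witness in $K(b)/K$, and this extension is in $\ce$ by (G1). Let $f_1,\dots,f_r$ generate the ideal of $b$ over $K$.

Let $\zeta(z)$ say that there are $r$ polynomials, of degree at most $\max_i\deg f_i$, generating a prime ideal whose function field is in $\ce$ and whose generic point witnesses $\Psi(\tau(z))$. This is first-order by (G3) and Fact \ref{fact:bounds}. Indeed, the module of differentials of the function field is presented by the Jacobian matrix. So a subtuple of $dy$ is independent exactly when deleting its columns does not lower the rank of that matrix, and this is decided by which minors lie in the ideal.

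By \eqref{eq:transfer} and (G2), every $\ce$-closed $\Gamma$-field satisfies
\[
\forall z\,\bigl(\zeta(z)\rightarrow\exists x\,\phi(x,z)\bigr).
\]
Hence so does $K$. Since $K\models\zeta(c)$, we are done.
\end{proof}

For the converse we use one linear system with infinitely many independent compatibility conditions.

\begin{prop}\label{prop:negative}
If $\Gamma$ is not chordal, then some ultraproduct of existentially closed $\Gamma$-fields is not existentially closed in a purely transcendental $\Gamma$-extension.
\end{prop}
\begin{proof}
Let $\xi_1,\dots,\xi_n$, with $n\geqslant4$, be the operators along an induced cycle, with indices modulo $n$. Let $R$ be the quotient algebra of $H$ obtained by killing the other generators. It is graded by length. The words in the $\xi_i$, up to interchanging consecutive letters that are adjacent in the cycle, form a basis of $R$.

Let $J=\bigoplus_{r\geqslant1}J_r$ be the left ideal generated by the elements $g_i=\xi_i-\xi_{i+1}$. The coefficients of any element of $J$ sum to zero. Let $f\colon R\to k$ be the linear map sending a basis word to $1$ if it can be written with first letter $\xi_2$, and to $0$ otherwise. Then $f(\xi_2J)=0$. Also $f(\xi_nR)=0$, because $\xi_n$ and $\xi_2$ are distinct and not adjacent.

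For $r\geqslant2$ let $M_r=J_1\oplus\dots\oplus J_r\oplus k\beta$. Let the $\xi_i$ act by left multiplication on $J_1,\dots,J_{r-1}$, and by zero on $\beta$. For $g\in J_r$ put
\[
\xi_1\cdot g=f(g)\beta,\qquad \xi_i\cdot g=0\quad(i\neq1).
\]
The only commutation relations that need checking are those of $\xi_1$ with $\xi_2$ and with $\xi_n$ on $J_{r-1}$. They hold by the two vanishing properties of $f$. So $M_r$ is an $R$-module, and hence an $H$-module. Embed it in an existentially closed $\Gamma$-field $K_r$.

Consider the system
\begin{equation}\label{eq:cycle}
\xi_ix-\xi_{i+1}x=g_i\qquad(i=1,\dots,n).
\end{equation}
Put $h_i=\sum_{s=0}^r\xi_i^s\xi_{i+1}^{r-s}$. A solution $x$ would give
\[
\sum_ih_i\cdot g_i=\sum_i(\xi_i^{r+1}-\xi_{i+1}^{r+1})x=0.
\]
In $M_r$, a monomial of $h_i$ which contains a letter other than $\xi_1$ kills $g_i$, since that letter can be applied last. Therefore
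\[
\sum_ih_i\cdot g_i=\xi_1^r\cdot(g_1+g_n)=f\bigl(\xi_1^{r-1}(\xi_n-\xi_2)\bigr)\beta=-\beta\neq0.
\]
So \eqref{eq:cycle} has no solution in $K_r$, nor in a nonprincipal ultraproduct $K$ of the $K_r$.

Each element of $J$ lies in $M_r$ for all large $r$, and this defines an $H$-linear map $J\to K$. Let $M\supseteq K$ be the pushout of this map and the inclusion $J\subseteq R$. The image of $1\in R$ solves \eqref{eq:cycle} in $M$. Choose a $k$-basis $X$ of a complement of $K$ in $M$, and regard $M$ as a subspace of the polynomial ring $K[X]$. Extend the operator of $K$ to $K[X]$ using the values $\partial_ix\in M$ for $x\in X$. By Remark \ref{rem:comm}, $K(X)$ is a $\Gamma$-field, and it contains $M$ as an $H$-submodule. So \eqref{eq:cycle} is solvable in $K(X)$.
\end{proof}

Existentially closed $\Gamma$-fields are separably closed, by Lemma \ref{lem:local} and Remark \ref{rem:comm}, and hence large. So they are $\ce$-closed for each of our three classes. Propositions \ref{prop:positive} and \ref{prop:negative} now give the main result.

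\begin{theorem}\label{thm:chordal}
Let $k$ be any field, $B$ a finite local $k$-algebra with residue field $k$, and $\Gamma$ an admissible graph. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is chordal.
\item For every geometric $\ce$, the class of $\ce$-closed $\Gamma$-fields is elementary.
\item For at least one $\ce$ among $\csep$, $\creg$, $\cec$, the class of $\ce$-closed $\Gamma$-fields is elementary.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:chordal}
The following cases of $(1)\Rightarrow(2)$ were known for some of the three classes.
\begin{enumerate}
\item The edgeless graph, in characteristic zero or when $\fr(\mathfrak m)=0$ \cite{MS,Moh,ILS,LST2,G}.
\item The complete graph in characteristic zero \cite{McG,LST1,DLS}. The paper \cite{DLS} also allows Lie-commutation and iterativity rules, which we do not consider here.
\item Commuting derivations together with free operators commuting with them, for all extensions in characteristic zero \cite{LSM}.
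\end{enumerate}
The idea of adjoining one operator over a commuting family appears in \cite{LS,LSM}. The use of finitely many leaders to certify solvability is classical, and it underlies the kernel method of \cite{Pie,DLS}.

Proposition \ref{prop:negative} follows the principle of Eklof and Sabbagh \cite{ES} that non-coherence of a ring obstructs a model companion for its modules. Chordality is known to characterize coherence of right-angled Artin groups \cite{Dro}, and there is an analogue for Lie algebras \cite{KM}. The ideal $J$ is modelled on the Bestvina--Brady kernel \cite{BB}.
\end{remark}

\section{Applications}\label{sec:apl}

\subsection{Model companions}

In characteristic zero every extension is separable, so Theorem \ref{thm:chordal} already decides when a model companion exists. Assume for now that $k$ is perfect of characteristic $p$.

In any $\Gamma$-ring we have $\partial(x^p)=\sum_\mu\epsilon_\mu^p\otimes(\partial_\mu x)^p$. So $\partial_j(x^p)$ is the $p$-th power of a fixed $k$-linear combination of the $\partial_\mu x$. By iteration, for each $h\in H$ there is a unique $V(h)\in H$ such that
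\begin{equation}\label{eq:versch}
h(x^p)=(V(h)x)^p
\end{equation}
holds in all $\Gamma$-rings. The map $V$ is the Verschiebung of $H$. It is a $p^{-1}$-linear ring endomorphism. Applying \eqref{eq:versch} to $1$ and to $xy$ in $k[H\{x,y\}]$ shows that it respects the counit and $\Delta$. So $V(H)$ is a sub-bialgebra, and
\[
\vv:=\ker V=\{h\in H: h\text{ kills all $p$-th powers in all $\Gamma$-rings}\}
\]
is a two-sided ideal and a coideal. For a $\Gamma$-field $K$, let $K_\vv=\{c\in K:\vv c=0\}$. This is an $H$-stable subring containing $K^p$, and hence a subfield.

\begin{lemma}\label{lem:roots}
Every $\Gamma$-field $K$ has a $\Gamma$-field extension in which all elements of $K_\vv$ are $p$-th powers.
\end{lemma}
\begin{proof}
Let $A=K_\vv^{1/p}\supseteq K$ and $H'=V(H)$. The field $K_\vv$ is an $H/\vv$-module algebra. Transporting this structure along $V$ and the $p$-th root map makes $A$ an $H'$-module algebra, with $V(h)a=(h(a^p))^{1/p}$. By \eqref{eq:versch}, this extends the action of $H'$ on $K$.

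A $p$-basis of $A$ over $K$ gives a presentation $A=K[X]/(x^p-c_x:x\in X)$. For $h\in H$, the element $h(x^p-c_x)=(V(h)x)^p-h(c_x)$ lies in $K[H'X]$ and maps to zero in $A$. So Lemma \ref{lem:induce} makes a polynomial ring over $A$ into a $\Gamma$-ring extending $K$. Take its fraction field.
\end{proof}

The next proof adapts the classical argument for linear disjointness of constants; compare \cite[Section 6.1]{G}.

\begin{lemma}\label{lem:strict}
If $K_\vv=K^p$, then every $\Gamma$-field extension $L/K$ is separable.
\end{lemma}
\begin{proof}
Otherwise there are $y_1,\dots,y_n\in L^p$ which are linearly independent over $K^p$ but satisfy $\sum a_iy_i=0$ with $a_i\in K$ and $a_1=1$. Take $n$ minimal. We show by induction on $r$ that every $h\in\vv\cap H_{\leqslant r}$ kills all the $a_i$.

Consider the image of $\Delta h-h\otimes1$ in $H\otimes(H/\vv)$. It lies in $\vv\otimes(H/\vv)$ because $\vv$ is a coideal, and in $H_{<r}\otimes(H/\vv)$ by \eqref{eq:filtration}. So it lies in $(\vv\cap H_{<r})\otimes(H/\vv)$. Since $\vv$ kills $y_i$, induction gives $h(a_iy_i)=h(a_i)y_i$. Hence $\sum_{i>1}h(a_i)y_i=0$, and minimality gives $h(a_i)=0$ for all $i$. Thus all $a_i$ lie in $K_\vv=K^p$, a contradiction.
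\end{proof}

\begin{theorem}\label{thm:companion}
Let $k$ be perfect and $\Gamma$ admissible. The theory of $\Gamma$-fields has a model companion if and only if $\Gamma$ is chordal and, in positive characteristic, $\vv$ is finitely generated as a left ideal of $H$.
\end{theorem}
\begin{proof}
The theory is inductive, so the question is whether its existentially closed models form an elementary class. Chordality is necessary by Proposition \ref{prop:negative}. It is sufficient in characteristic zero by Theorem \ref{thm:chordal}.

Let $\Gamma$ be chordal and the characteristic $p$. By Lemmas \ref{lem:roots} and \ref{lem:strict}, $K$ is existentially closed if and only if it is $\csep$-closed and $K_\vv=K^p$. The first property is elementary by Theorem \ref{thm:chordal}. The second is a single sentence if $\vv$ is a finitely generated left ideal.

Suppose that it is not, and let $\vv_r\subsetneq\vv$ be the left ideal generated by $\vv\cap H_{\leqslant r}$. Embed $H/\vv_r$ in an existentially closed $\Gamma$-field $K_r$, and let $c_r$ be the image of $1$. Then $\vv c_r\neq0$, so $c_r\notin K_r^p$. In a nonprincipal ultraproduct $K$, the class of $(c_r)_r$ lies in $K_\vv\setminus K^p$. So $K$ is not existentially closed.
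\end{proof}

\subsection{Derivations and Hasse--Schmidt derivations}

For derivations, $\vv$ is the left ideal generated by $\partial_1,\dots,\partial_m$. Taking $k$ to be a prime field, we obtain the following.

\begin{cor}\label{cor:derivations}
Fix a characteristic and a finite graph $\Gamma$. The theory of fields with one derivation for each vertex, in which adjacent derivations commute, has a model companion if and only if $\Gamma$ is chordal.
\end{cor}

For the complete graph, $H$ is a polynomial ring, so $\vv$ is finitely generated by Hilbert's basis theorem.

\begin{cor}\label{cor:commuting}
Let $k$ be perfect, and let $B$ be any finite local $k$-algebra with residue field $k$. The theory of fields with a $B$-operator whose coordinates commute has a model companion. In particular, in every characteristic, this holds for finitely many truncated, not necessarily iterative Hasse--Schmidt derivations of any lengths, all of whose components commute.
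\end{cor}

\begin{remark}\label{rem:companion}
For the complete graph, Corollary \ref{cor:derivations} is due to McGrail \cite{McG} and Pierce \cite{Pie}. Corollary \ref{cor:commuting} was proved in \cite{DLS} in characteristic zero and when $\fr(\mathfrak m)=0$. For the edgeless graph, Theorem \ref{thm:companion} is the local case of the criterion in \cite{BHKK}, where the obstruction coming from $p$-th roots originates.

The algebra $B=k[\epsilon]/(\epsilon^{p+1})$ illustrates the results. Its free operators have no model companion, by \cite{BHKK}. Nevertheless its $\csep$-closed, $\creg$-closed and $\cec$-closed fields form elementary classes, by Theorem \ref{thm:free}. Once the coordinates are required to commute, a model companion exists as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997).

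\bibitem{BHKK} \"O. Beyarslan, D. M. Hoffmann, M. Kamensky and P. Kowalski, \emph{Model theory of fields with free operators in positive characteristic}, arXiv:1806.00464.

\bibitem{BK} \"O. Beyarslan and P. Kowalski, \emph{Melnikov residuals and stationary amalgamation in PAC fields}, arXiv:2611.21508.

\bibitem{Dir} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg 25 (1961).

\bibitem{DLS} J. Dobrowolski and O. Le\'on S\'anchez, \emph{Fields with Lie-commuting and iterative operators}, arXiv:2506.19489.

\bibitem{vdDS} L. van den Dries and K. Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. 76 (1984).

\bibitem{Dro} C. Droms, \emph{Graph groups, coherence, and three-manifolds}, J. Algebra 106 (1987).

\bibitem{ES} P. Eklof and G. Sabbagh, \emph{Model-completions and modules}, Ann. Math. Logic 2 (1971).

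\bibitem{G} J. Gogolok, \emph{Existentially closed fields with operators in various categories}, arXiv:2606.17038.

\bibitem{GK} J. Gogolok and P. Kowalski, \emph{Operators coming from ring schemes}, arXiv:2008.08443.

\bibitem{ILS} K. Ino and O. Le\'on S\'anchez, \emph{Separably differentially closed fields}, arXiv preprint, 2023.

\bibitem{KM} D. H. Kochloukova and C. Mart\'inez-P\'erez, \emph{Bass--Serre theory for Lie algebras: a homological approach}, arXiv:2101.01411.

\bibitem{LS} O. Le\'on S\'anchez, \emph{Geometric axioms for differentially closed fields with several commuting derivations}, arXiv:1103.0730.

\bibitem{LSM} O. Le\'on S\'anchez and R. Moosa, \emph{The model companion of differential fields with free operators}, arXiv:1408.1941.

\bibitem{LST1} O. Le\'on S\'anchez and M. Tressl, \emph{Differentially large fields}, arXiv:2005.00888.

\bibitem{LST2} O. Le\'on S\'anchez and M. Tressl, \emph{On ordinary differentially large fields}, arXiv:2307.12977.

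\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{McG} T. McGrail, \emph{The model theory of differential fields with finitely many commuting derivations}, J. Symbolic Logic 65 (2000).

\bibitem{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem{Moh} S. Mohamed, \emph{The uniform companion for fields with free operators in characteristic zero}, arXiv:2311.01856.

\bibitem{Mon} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS 82, American Mathematical Society, 1993.

\bibitem{MS} R. Moosa and T. Scanlon, \emph{Model theory of fields with free operators in characteristic zero}, arXiv:1212.5838.

\bibitem{Pie} D. Pierce, \emph{Fields with several commuting derivations}, arXiv:0708.2769.

\bibitem{Pop} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996).

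\end{thebibliography}

\end{document}
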